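\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\a{\alpha}
\def\g{\gamma}
\def\gid{\gamma_{\rm id}}
\def\Ga{\Gamma}
\def\eps{\varepsilon}
\def\esp{\mathbb{E}}
\def\rl{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cE{\mathcal{E}}
\def\ii{{\rm i}}

\begin{document}

\title[Hadamard powers of the Kilbas-Saigo function]{Complete monotonicity of the Hadamard powers of the Kilbas-Saigo function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complete monotonicity; Infinite divisibility; Kilbas-Saigo function; Le Roy function; Mittag-Leffler function}
\subjclass[2020]{33E12; 26A48; 44A60; 60E07}

\begin{abstract}
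We determine which positive Hadamard powers of the Kilbas-Saigo function are completely monotone on the negative half-line. The critical exponent is elementary outside one strip of parameters. Inside the strip, it is the first exponent at which a Mellin-Barnes integral acquires a positive zero, and we obtain optimal uniform bounds and the behaviour on all four sides. A conjecture of Simon on the Mittag-Leffler function of Le Roy type is disproved.
\end{abstract}

\maketitle

\section{Introduction}

The Hadamard power of order $\g>0$ of the Kilbas-Saigo function is the entire function
$$E^{(\g)}_{\a,m,l}(z)\;=\;\sum_{n\ge 0}\left(\prod_{j=0}^{n-1}\frac{\Ga(1+\a(jm+l))}{\Ga(1+\a(jm+l+1))}\right)^{\!\g} z^n,$$
where $\a,m>0$ and $l>-1/\a$. For $\g=1$ this is the function $E_{\a,m,l}$ of Kilbas and Saigo \cite{KS}. For $\a=m=1$ and $l=0$ it is the Le Roy function $\sum z^n/(n!)^\g$. For $m=1$ and $\beta=1+\a l$ it is a constant multiple of the Mittag-Leffler function of Le Roy type
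$$F^{(\g)}_{\a,\beta}(z)\;=\;\sum_{n\ge0}\frac{z^n}{\Ga(\beta+\a n)^\g}.$$
Throughout, we use the notation
$$a=\a m,\qquad b=1+\a(l-m),\qquad \Phi(s)=\frac{\Ga(s+b+\a)}{\Ga(s+b)},\qquad k(u)=e^{-bu}\,\frac{1-e^{-\a u}}{1-e^{-u}}.$$
Thus $a+b>0$, and the $n$-th coefficient of the series is $(\Phi(a)\cdots\Phi(na))^{-\g}$. We regard $\a,m,b,\g$ as the independent parameters.

In Section 2, we characterize the parameters for which $E^{(\g)}_{\a,m,l}(-x)$ is completely monotone (CM) on $(0,\infty)$. Boudabsa and Simon \cite{BS} proved that for $\g=1$ this happens if and only if $\a\le1$ and $b\ge0$, and they treated the Le Roy function separately. For $m=1$ the question was raised by Garrappa, Rogosin and Mainardi \cite{GRM}. Sufficient conditions were found in \cite{GHG}, and Simon \cite{S} obtained exact criteria on part of the parameter set, with a gap between the necessary and the sufficient conditions elsewhere; see \cite{CPR} for a recent account. Theorem \ref{main} covers all four parameters: the function is CM if and only if $b\ge0$ and $\g\le\g_*(\a,m,b)$. The critical exponent $\g_*$ equals $1$ or $1/\a$, except in the strip
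\begin{equation}\label{strip}
0\;<\;b\;<\;\frac{1-\a}{2},\qquad m>0,
\end{equation}
where it is the first $\g$ for which an explicit Mellin-Barnes integral vanishes on $(0,\infty)$. For $\g=1$ we also remove the assumption $l>-1/\a$ made in \cite{BS}.

In Section 3, we bound $\g_*$ uniformly in $m$. When the function is CM, it is the Laplace transform of a positive random variable, whose logarithm is infinitely divisible (ID) if and only if
$$\g\;\le\;\gid\;=\;1/\sup\nolimits_{u>0} k(u).$$
For $m=1$, Simon \cite{S} conjectured that this logarithm is ID whenever the random variable exists, that is, $\g_*=\gid$. Theorem \ref{bounds} shows that this equality fails at every point of the strip. There one has
$$1\;<\;\gid\;<\;\g_-\;<\;\g_*\;<\;\g_+\;<\;1/\a,$$
where $\g_-$ is the largest $\g$ such that $\Phi(s)^\g/s$ is CM, and $\g_+$ is given by a variational formula. Other laws with moments of Gamma type and a non-ID logarithm appear in \cite{D,KSW}.

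In Section 4, we study $\g_*$ on the four sides of the strip. It tends to $\g_-$ as $m\to\infty$ and to $\g_+$ as $m\to0$. Hence both bounds are optimal, and the criterion depends on $m$ when $\a$ and $b$ are fixed, which does not happen for $\g=1$. As $b\to0$ and as $b\to(1-\a)/2$ we find explicit equivalents, which show that Simon's prediction is correct there to first order. We do not obtain a closed formula for $\g_*$ inside the strip.

In Section 5, we return to $F^{(\g)}_{\a,\beta}$ and prove algebraic bounds for integer $\g$, which are sharp as $\a\to0$. They provide the explicit counterexample $(\a,\beta,\g)=(1/16,\,9/112,\,2)$ to the conjecture.

As in \cite{BS,S}, the starting point is a Malmsten type formula for a Mellin transform. The main work concerns the range where its L\'evy density changes sign. The elementary identities and the classical theorems which we need are collected in an Appendix.

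\section{Characterization of the complete monotonicity}

Set $e_z(t)=e^{-zt}-1+z(1-e^{-t})$ and $\mu(dt)=dt/(t(e^t-1))$ on $(0,\infty)$. Define
$$W(z)=\exp\int_0^\infty e_z(t)\,k(t/a)\,\mu(dt),\qquad M(z)=\frac{\Ga(1+z)}{W(z)^\g},\qquad \Re (z)>-1-b/a.$$
By (\ref{rec}), the function under study is, after a change of scale,
$$\cE(x)\;=\;E^{(\g)}_{\a,m,l}(-\Phi(a)^\g x)\;=\;\sum_{n\ge0}\frac{(-x)^n}{W(n)^\g}.$$
For $b\ge0$, Malmsten's formula $\log\Ga(1+z)=\int e_z\,d\mu$ gives
\begin{equation}\label{LK}
M(z)\;=\;\exp\int_0^\infty e_z(t)\,h(t)\,\mu(dt),\qquad h(t)=1-\g k(t/a),\qquad \Re(z)>-1.
\end{equation}
Our first lemma reduces the problem to a question on $M$. For $\g=1$, the Mellin transform used in its proof is known; see \cite{BS,KK,BLPV}.

\begin{lem}\label{mellin}
{\rm (a)} If $\cE$ is {\rm CM}, then $\a\g\le1$.

{\rm (b)} If $\a\g<2$ and $b<0$, then $\cE$ takes negative values on $(0,\infty)$.

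{\rm (c)} If $b\ge0$, then $\cE$ is {\rm CM} if and only if there is a positive random variable $X$ such that $\esp[X^z]=M(z)$ for $\Re(z)>-1$. In this case $\cE(x)=\esp[e^{-xX}]$.
\end{lem}

\begin{proof}
If $\cE$ is CM, then $\cE(x)=\esp[e^{-xX}]$ for some $X\ge0$ with integer moments $M(n)$. By the Cauchy-Schwarz inequality, $M(n)/M(n-1)=n(\Phi(a)/\Phi(na))^\g$ is non-decreasing. Since $\Phi(s)\sim s^\a$ at infinity, (a) follows.

Suppose $\a\g<2$, and let $0<\delta<\min(1,1+b/a)$. The convex function $\log W$ vanishes at $0$ and $1$, so it is bounded below on $[-\delta,\infty)$. By (\ref{vert}), we have $|W(c+\ii y)|^{-\g}\le Ce^{A|y|}$ for all $c\ge-\delta$, with some $A<\pi$. The master theorem (\ref{RMT}) yields
\begin{equation}\label{Mel}
\int_0^\infty \cE(x)\,x^{w-1}\,dx\;=\;\Ga(w)\,M(-w),\qquad 0<w<\min(1,1+b/a).
\end{equation}
If $b<0$, the right-hand side tends to zero as $w\uparrow1+b/a$, by (\ref{blow}). If $\cE$ were non-negative, the left-hand side would be at least $\int_0^1\cE(x)\,dx>0$. This proves (b).

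The if part of (c) follows by expanding $e^{-xX}$, since $\cE$ is entire. Conversely, if $\cE(x)=\esp[e^{-xX}]$, then (a), (\ref{Mel}) and Tonelli's theorem give $\esp[X^{-w}]=M(-w)$ for $0<w<1$. Hence $X>0$ a.s. As $X$ has all positive moments, the identity extends analytically to the whole half-plane.
\end{proof}

In the next two lemmas, we assume (\ref{strip}) and $0<\g<1/\a$. Then $|h|\le H=1/\a$. By (\ref{vert}) and Stirling's formula, $M(c+\ii y)$ decays exponentially in $|y|$, locally uniformly in $b,\g$ and $c>-1-b/a$. We can therefore define the real function
\begin{equation}\label{p}
p(x)\;=\;\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}\frac{\Ga(1+z)}{W(z)^\g}\,x^{-z-1}\,dz,\qquad x>0,
\end{equation}
which does not depend on $c>-1$. It is $O(x^{-c-1})$ for each such $c$, and Fourier inversion gives $\int_0^\infty x^zp(x)\,dx=M(z)$ for $\Re(z)>-1$. By Lemma \ref{mellin},
\begin{equation}\label{equiv}
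\cE\ \mbox{is CM}\quad\Longleftrightarrow\quad p\ge0\ \mbox{on}\ (0,\infty).
\end{equation}
To compare different values of $a$, we shall also use
$$N(s)\;=\;M(s/a-1)\;=\;\int_\rl e^{-sy}f(y)\,dy,\qquad f(y)=a\,p(e^{-ay}),\qquad \Re(s)>0.$$
Finally, we set
$$D_h(c,y)\;=\;\int_0^\infty e^{-ct}(1-\cos yt)\,h(t)\,\mu(dt)\;=\;\log\frac{M(c)}{|M(c+\ii y)|},$$
and we write $D_1$ for the same integral with $h$ replaced by $1$.

The following lemma rests on the saddle point method, which was applied to the powers of $\Ga$ in \cite{BL}. We need a version that is uniform in the parameters and allows $h$ to change sign.

\begin{lem}\label{tail}
Let $\eps\in(0,1)$ and $c_0\ge0$. There is a constant $A$, depending only on $\a,\eps,c_0$, such that if
\begin{equation}\label{dom}
D_h(c,y)\;\ge\;\eps D_1(c,y)\qquad\mbox{for all $c\ge c_0$ and $y\in\rl$,}
\end{equation}
then $p>0$ on $[A,\infty)$.
\end{lem}

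\begin{proof}
Let $\Lambda=\log M$, $c\ge\max(c_0,4/\eps)$ and $\sigma^2=\Lambda''(c)$. We have $\int t^2e^{-ct}\mu(dt)=\sum_{n\ge1}(c+n)^{-2}$. Dividing (\ref{dom}) by $y^2$ and letting $y\to0$ gives the first of the following inequalities, and $|h|\le H$ gives the others:
$$\frac{\eps}{2c}\;\le\;\sigma^2\;\le\;\frac Hc,\qquad |\Lambda'''(c+\ii y)|\;\le\;\frac{H}{c^2}.$$
At the point $x=e^{\Lambda'(c)}$, formula (\ref{p}) reads
$$p(x)=\frac{M(c)}{2\pi\sigma x^{c+1}}\int_\rl e^{Q(v)}\,dv,\qquad Q(v)=\Lambda(c+\ii v/\sigma)-\Lambda(c)-\ii v\Lambda'(c)/\sigma.$$
By Taylor's formula, $|Q(v)+v^2/2|\le H(2/\eps)^{3/2}|v|^3c^{-1/2}$. Keeping only the terms $n\le c$ in (\ref{D1}) and using Bernoulli's inequality, we also have
$$|e^{Q(v)}|\;\le\;e^{-\eps D_1(c,v/\sigma)}\;\le\;\Big(1+\frac{v^2}{4Hc}\Big)^{-\eps c/4}\;\le\;\Big(1+\frac{\eps v^2}{16H}\Big)^{-1}.$$
Hence the integral tends to $\sqrt{2\pi}$ as $c\to\infty$, at a rate depending only on $\eps$ and $H$. In particular $p(e^{\Lambda'(c)})>0$ for $c\ge c_1=c_1(\a,\eps,c_0)$. Since $\Lambda''(c)\ge\eps/(2c)$, the function $\Lambda'$ increases to infinity on $[c_1,\infty)$. We may thus take
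$$\log A\;=\;H\int_0^\infty|1-e^{-t}-te^{-c_1t}|\,\mu(dt)\;\ge\;\Lambda'(c_1).$$
\end{proof}

\begin{lem}\label{pos}
{\rm (a)} The function $p$ is positive near $0$ and near $\infty$. For fixed $\a$ and $m$, the set of $(b,\g)$ such that $p>0$ on $(0,\infty)$ is open.

{\rm (b)} Let $(N_1,p_1)$ and $(N_2,p_2)$ correspond to two sets of parameters. Suppose that $p_1\ge0$ and
$$N_2(s)\;=\;N_1(s+r)\int_\rl e^{-su}\,G(du),\qquad s>0,$$
where $r\ge0$ and $G$ is a positive measure whose support is unbounded above. Then $p_2>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Moving the contour across the pole at $-1$, we get for $0<\rho<\min(1,b/a)$
\begin{equation}\label{shift}
p(x)\;=\;W(-1)^{-\g}\;+\;\frac1{2\pi\ii}\int_{\Re (z)=-1-\rho}M(z)\,x^{-z-1}\,dz.
\end{equation}
The last term is $O(x^\rho)$, locally uniformly in $(b,\g)$. So $p$ is jointly continuous in $(b,\g,x)$ up to $x=0$, with $p(0)>0$.

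When $(b,\g)$ ranges over a compact set, there are $\eps,t_0\in(0,1)$ such that $h\ge2\eps$ on $[0,2t_0]$, because $h(0)=1-\a\g>0$. For $c\ge0$, this implies
$$(D_h-\eps D_1)(c,y)\;\ge\;\eps e^{-ct_0}\int_0^{t_0}(1-\cos yt)\,\mu(dt)\;-\;(H+1)e^{-2ct_0}\int_{2t_0}^\infty(1-\cos yt)\,\mu(dt).$$
The first integral is bounded below, and the second above, by positive multiples of $\min(1,y^2)$. Hence (\ref{dom}) holds with a common $c_0$, and $p>0$ on a common half-line $[A,\infty)$. Together with the continuity on $[0,A]$, this proves (a).

The identity in (b) extends to $\Re(s)>0$. By inversion and Fubini's theorem,
$$f_2(y)\;=\;\int_\rl e^{-r(y-u)}f_1(y-u)\,G(du)$$
for every real $y$. The integrand is non-negative, and by (a) it is positive for all large $u$.
\end{proof}

We are now in a position to prove the main result.

\begin{theo}\label{main}
Let $\a,m,\g>0$, $l>-1/\a$ and $b=1+\a(l-m)$. The function $x\mapsto E^{(\g)}_{\a,m,l}(-x)$ is {\rm CM} on $(0,\infty)$ if and only if $b\ge0$ and $\g\le\g_*(\a,m,b)$, where $\g_*$ is given as follows.
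\begin{itemize}
\item[(i)] If $b\ge(1-\a)/2$, and in particular if $\a\ge1$, then $\g_*=1/\a$.
\item[(ii)] If $\a<1$ and $b=0$, then $\g_*=1$.
\item[(iii)] If $0<b<(1-\a)/2$, then there is a smallest $\g\in(0,1/\a)$ for which the integral {\rm (\ref{p})} has a zero on $(0,\infty)$, and $\g_*$ is this number.
\end{itemize}
For $\a<1$, the map $b\mapsto\g_*(\a,m,b)$ is an increasing homeomorphism from $[0,(1-\a)/2]$ onto $[1,1/\a]$.
\end{theo}

\begin{proof}
By Lemma \ref{mellin} (a) and (b), the conditions $\a\g\le1$ and $b\ge0$ are necessary. Assume $b\ge0$ from now on.

If $\g$ is decreased or $b$ is increased, then $h$ increases. By (\ref{LK}) and (\ref{ID}), the function $M$ is then multiplied by the Mellin transform of a positive random variable which takes arbitrarily small values. Both operations therefore preserve complete monotonicity. Moreover, within the range of Lemma \ref{pos}, part (b) of that lemma with $r=0$ shows that
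\begin{equation}\label{strict}
\mbox{if $p\ge0$, then decreasing $\g$ or increasing $b$ makes $p$ positive on $(0,\infty)$.}
\end{equation}
If $\g\le\gid$, then $h\ge0$, and $\cE$ is CM by (\ref{ID}). Since pointwise limits of CM functions are CM, the admissible exponents form an interval $(0,\g_*]$ with
$$\gid\;\le\;\g_*\;\le\;1/\a.$$

In case (i) we have $\gid=1/\a$ by the Appendix, and there is nothing more to prove. In case (ii) we have $\gid=1$. If $\g>1$, then (\ref{rec}) gives $M(z)\sim C(1+z)^{\g-1}\to0$ as $z\downarrow-1$. This is incompatible with Jensen's inequality $\esp[X^z]\ge\esp[X]^z$, so $\g_*=1$.

Consider case (iii). For $\g=1/\a$ we have $h(0)=0$ and $h'(0)<0$, so that
$$(\log M)''(c)\;=\;\int_0^\infty e^{-ct}\,\frac{t\,h(t)}{e^t-1}\,dt\;\sim\;\frac{h'(0)}{c^2}\;<\;0\qquad\mbox{as $c\to\infty$.}$$
The Mellin transform of a positive random variable is log-convex, whence $\g_*<1/\a$. At $\g=\g_*$ we have $p\ge0$ by (\ref{equiv}), and so $p>0$ for all $\g<\g_*$ by (\ref{strict}). If $p$ had no zero at $\g=\g_*$, Lemma \ref{pos} (a) and (\ref{equiv}) would provide a larger admissible exponent. This proves (iii).

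It remains to study the dependence on $b$. By (\ref{strict}) and (iii), $\g_*$ is strictly increasing on $(0,(1-\a)/2)$. It is upper semicontinuous on the closed interval, because complete monotonicity passes to the limit. It is lower semicontinuous on the open interval by Lemma \ref{pos} (a), because $\g<\g_*$ is equivalent to $p>0$. Lower semicontinuity at the endpoints follows from $\g_*\ge\gid\ge1$ and from $\gid\to1/\a$ as $b\uparrow(1-\a)/2$.
\end{proof}

\begin{rem}\label{rid}
(a) Since $\g_*\ge1$ if and only if $\a\le1$, the case $\g=1$ is the characterization of \cite{BS}. The case $\a=m=1$, $l=0$ is the result of \cite{BS} on the Le Roy function. For $m=1$, the explicit cases and the sufficiency of $\g\le\gid$ go back to \cite{S}.

\medskip

(b) We have $(\log M)''(\ii y)=\int e^{-\ii yt}\,t^2h(t)\,\mu(dt)$. By Kolmogorov's criterion, $\log X$ is ID if and only if $h\ge0$, that is, $\g\le\gid$. For $b\ge0$ outside the strip, the theorem says that $\g_*=\gid$.

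\medskip

(c) If $\g\le\min(1,1/\a)$, Lemma \ref{mellin} (b) shows that $E^{(\g)}_{\a,m,l}(-x)$ is CM as soon as it is non-negative on $(0,\infty)$.
\end{rem}

For $\g=1$, the series makes sense for every $l\in\CC$ such that none of the numbers $1+\a(jm+l)$, $j\ge0$, is a pole of $\Ga$. It reduces to the constant $1$ when $1+\a(l+1)$ is such a pole. The criterion of \cite{BS} holds on this whole domain.

\begin{prop}
Let $\a,m>0$ and let $l\in\CC$ be as above. The function $E_{\a,m,l}(-x)$ is non-constant and {\rm CM} on $(0,\infty)$ if and only if $\a\le1$ and $l\in[m-1/\a,\infty)$.
\end{prop}

\begin{proof}
Only the necessity is left. Let $E_{\a,m,l}(-x)=\esp[e^{-xZ}]$ with $Z\ge0$ not a.s. zero. The sequence $n/\Phi(na)=\esp[Z^n]/\esp[Z^{n-1}]$ is positive and non-decreasing. The expansion
$$\Phi(s)\;=\;s^\a\Big(1+\frac{\a(2b+\a-1)}{2s}+O(s^{-2})\Big)$$
shows that $\a\le1$ and that $b$ is real.

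Suppose $b<0$. Choose an integer $n$ with $b'=b+na>0$, and let $W_1$ be the function $W$ associated with $b'$. Bias the law of $Z$ by $Z^n$ and multiply the resulting variable by $\Phi((n+1)a)$. This gives a random variable $Y$ with
$$\esp[e^{-xY}]=\sum_{j\ge0}\varphi(j)(-x)^j,\qquad \varphi(z)=\frac{(z+1)\cdots(z+n)}{n!\,W_1(z)}.$$
The master theorem applies as in Lemma \ref{mellin}, and yields
$$\esp[Y^{-w}]\;=\;\frac{\Ga(n+1-w)}{n!\,W_1(-w)},\qquad 0<w<1.$$
Since $1+b'/a<n+1$, the right-hand side is holomorphic for $\Re(w)<1+b'/a$. By Landau's theorem, the identity persists for all $w<1+b'/a$. But then $\esp[Y^{-w}]\to0$ as $w\uparrow1+b'/a$ by (\ref{blow}), which contradicts Jensen's inequality.
\end{proof}

\section{Uniform bounds on the critical exponent}

In this section and the next one, we assume (\ref{strip}). We set $g(s)=\Phi(s)^\g/s$ and introduce two constants depending only on $\a$ and $b$:
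$$\g_-=\sup\{\g>0:\ g\ \mbox{is CM}\},\qquad
\g_+=\inf_{s,\theta>0}\;\frac{\int_0^\infty e^{-su}(1-\cos\theta u)\,u^{-2}\,du}{\int_0^\infty e^{-su}(1-\cos\theta u)\,k(u)\,u^{-2}\,du}.$$
By (\ref{gauss}), all negative powers of $\Phi$ are CM. Hence $g$ is CM if and only if $\g\le\g_-$.

\begin{theo}\label{bounds}
For every $\a\in(0,1)$, $b\in(0,(1-\a)/2)$ and $m>0$, one has
$$1\;<\;\gid\;<\;\g_-\;<\;\g_*(\a,m,b)\;<\;\g_*(\a,m/2,b)\;<\;\g_+\;<\;1/\a.$$
In particular, for $\gid<\g\le\g_*$ the function $E^{(\g)}_{\a,m,l}(-x)$ is the Laplace transform of a positive random variable whose logarithm is not {\rm ID}.
\end{theo}

\begin{proof}
By the Appendix, $k$ attains its maximum at a single point $u_0>0$, and $k(u_0)<1$. Hence $\gid>1$.

To prove $\gid<\g_-$, we use a device which goes back to L\'evy \cite{L} and Cram\'er \cite{C}. By (\ref{gauss}),
$$g(s)\;=\;g(1)\exp\int_0^\infty(e^{-su}-e^{-u})\,\xi(u)\,du,\qquad \xi(u)=\frac{1-\g k(u)}u.$$
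Let $J=[0.9u_0,1.1u_0]$ and $I=[u_0/4,2u_0]\setminus J$. The supremum of $k$ outside $J$ is less than $k(u_0)$. Therefore there is $\lambda>0$ such that, for each $\delta>0$,
$$\xi\;\ge\;\omega\;=\;\lambda{\bf 1}_I-\delta{\bf 1}_J\qquad\mbox{on $(0,\infty)$}$$
whenever $\g$ is close enough to $\gid$. The factor of $g$ coming from $\xi-\omega$ is CM, since minus its logarithmic derivative is CM. The factor coming from $\omega$ is a positive multiple of
$$1+\int_0^\infty e^{-su}\sum_{n\ge1}\frac{\omega^{*n}(u)}{n!}\,du.$$
Now ${\bf 1}_I^{*2}$ and ${\bf 1}_I^{*3}$ are continuous, and positive on $(u_0/2,4u_0)$ and $(3u_0/4,6u_0)$ respectively. The terms involving ${\bf 1}_J$ are uniformly $O(\delta)$. They are supported in $[0.9u_0,3.1u_0]$ for $\omega$ and $\omega^{*2}$, and in $[1.4u_0,5.1u_0]$ for $\omega^{*3}$. Hence $\omega+\omega^{*2}/2$, $\omega^{*2}$ and $\omega^{*3}$ are non-negative for small $\delta$, and so are all higher convolution powers. Thus $g$ is CM for some $\g>\gid$.

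Next, take $\g$ such that $g$ is CM. For every $\delta>0$, the sequence $(g(na+\delta))_{n\ge0}$ is a Hausdorff moment sequence. Applying the theorem of Berg and Dur\'an and letting $\delta\to0$, we see that
$$\frac1{g(a)\cdots g(na)}\;=\;\frac{a^n\,n!}{(\Phi(a)\cdots\Phi(na))^\g}$$
is a Stieltjes moment sequence. Hence $\cE$ is CM, and $\g_-\le\g_*$. For $\g=\g_-$, the measure representing $g$ has unbounded support, because $g(0+)=\infty$. By (\ref{Nrec}) and Lemma \ref{pos} (b) with $N_1=N_2=N$ and $r=a$, we get $p>0$. Therefore $\g_-<\g_*$.

Now take $\g=\g_*(\a,m,b)$, and let $N_1,N_2$ correspond to $m$ and $m/2$. Comparing second logarithmic derivatives by (\ref{Nsec}), we find
$$N_2(s)\;=\;Ce^{\kappa s}\,N_1(s+a/2)\,N_1(s)$$
with $C>0$ and $\kappa$ real. Since $f_1$ is non-negative, and positive near $+\infty$, Lemma \ref{pos} (b) gives $p_2>0$. Hence $\g_*(\a,m,b)<\g_*(\a,m/2,b)$.

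If $\cE$ is CM, then $|N(s+\ii\theta)|\le N(s)$ for all $s,\theta>0$. In other words,
\begin{equation}\label{ridge}
D_h(s/a-1,\theta/a)\;=\;\int_0^\infty e^{-su}(1-\cos\theta u)\,\frac{1-\g k(u)}{u(1-e^{-au})}\,du
\end{equation}
is non-negative. Integrating with respect to $s$ over an interval of length $a$ cancels the factor $1-e^{-au}$, and gives
$$\int_0^\infty e^{-su}(1-\cos\theta u)\,\frac{1-\g k(u)}{u^2}\,du\;\ge\;0,\qquad s,\theta>0.$$
Thus $\g_*\le\g_+$ for every $m$. The inequality is strict because halving $m$ increases $\g_*$.

Finally, letting $\theta\to0$ in the definition of $\g_+$, we get
$$\frac1{\g_+}\;\ge\;s\int_0^\infty e^{-su}k(u)\,du\;=\;\a+\frac{k'(0)}s+O(s^{-2}).$$
The right-hand side exceeds $\a$ for large $s$, since $k'(0)>0$.
\end{proof}

\section{Asymptotic behaviour of the critical exponent}

\subsection{Large and small values of $m$}

We first show that the constants $\g_-$ and $\g_+$ cannot be improved. The second limit is analogous to results of De Angelis \cite{DA} and Bergweiler and Eremenko \cite{BE}, where the inequality $|P(z)|<P(|z|)$ governs the positivity of the coefficients of large powers of a polynomial $P$.

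\begin{theo}\label{limm}
For fixed $\a\in(0,1)$ and $b\in(0,(1-\a)/2)$, one has
$$\lim_{m\to\infty}\g_*(\a,m,b)\;=\;\g_-\qquad\mbox{and}\qquad\lim_{m\to0}\g_*(\a,m,b)\;=\;\g_+.$$
\end{theo}

\begin{proof}
Suppose that, for some fixed $\g$, the function $\cE$ is CM along a sequence $a\to\infty$. By (\ref{Nrec}), $g(s)M(s/a)$ is then the bilateral Laplace transform of a positive measure for $s>0$. For $z\in[0,1]$ we have $e_z\le0$, so that $|\log M(z)|\le H|\log\Ga(1+z)|$. Hence $M(s/a)\to1$ for each $s>0$. By the continuity theorem for moment generating functions, applied after tilting at $s=1$, we have $g(s)=\int_\rl e^{-su}G(du)$ for $s>0$, with $G$ a positive measure. Since $g$ is bounded at infinity, $G$ is carried by $[0,\infty)$. Thus $\g\le\g_-$, and the first limit follows from Theorem \ref{bounds}.

For the second limit, we fix $\g<\g_+$ and show that $p>0$ for all small $a$. Set $2\eps=1-\g/\g_+$, so that
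$$1-\g k\;=\;2\eps+(1-2\eps)(1-\g_+k).$$
Choose $U$ with $\g_+k\le1$ on $[U,\infty)$, and write $\chi(u)=e^{-su}(1-\cos\theta u)/u$. The definition of $\g_+$ gives $\int\chi\,(1-\g_+k)\,u^{-1}du\ge0$. Since $0\le(1-e^{-au})^{-1}-(au)^{-1}\le1$, it follows that
$$\int_0^\infty\frac{\chi(u)(1-\g_+k(u))}{1-e^{-au}}\,du\;\ge\;-H\int_0^U\chi(u)\,du\;\ge\;-HaU\int_0^\infty\frac{\chi(u)}{1-e^{-au}}\,du.$$
By the identity (\ref{ridge}), we get $D_h(c,y)\ge\eps D_1(c,y)$ for all $c>-1$ and $y\in\rl$, as soon as $HaU\le\eps$. Lemma \ref{tail} shows that $p>0$ on a half-line $[A,\infty)$ which does not depend on $a$.

On $[0,A]$, we use (\ref{shift}) with $\rho=1/2$ and $a\le b$. Since $k(t/a)\le e^{-bt/a}$, dominated convergence gives $W(z)\to1$ as $a\to0$, for $\Re(z)>-2$. Moreover $\Phi(a)\ge\Phi(0)>0$, $M(-1/2)\le\Ga(1/2)$, and $|\Phi(s)|\le C(1+|s|)^\a$ for $\Re(s)\ge-b/2$. For $z=-3/2+\ii y$, we deduce from (\ref{rec}) that
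$$|M(z)|\;=\;\left|\frac{\Phi(a(z+1))}{\Phi(a)}\right|^\g\frac{|M(z+1)|}{|z+1|}\;\le\;C'e^{-\eps D_1(-1/2,y)}\;=\;C'(\cosh\pi y)^{-\eps/2},$$
with $C'$ independent of small $a$. Consequently, uniformly on $[0,A]$,
$$p(x)\;\longrightarrow\;1+\frac1{2\pi\ii}\int_{\Re(z)=-3/2}\Ga(1+z)\,x^{-z-1}\,dz\;=\;e^{-x}.$$
Hence $p>0$ everywhere for small $a$, as required.
\end{proof}

Combining Theorems \ref{bounds} and \ref{limm} gives two exact criteria. The first one is a converse, for this family, to the theorem of Berg and Dur\'an.

\begin{coro}
Fix $\a\in(0,1)$, $b\in(0,(1-\a)/2)$ and $\g>0$, and let $l=m+(b-1)/\a$. The function $E^{(\g)}_{\a,m,l}(-x)$ is {\rm CM} for every $m>0$ if and only if $\Phi(s)^\g/s$ is {\rm CM}. It is {\rm CM} for at least one $m>0$ if and only if $\g<\g_+$.
\end{coro}

\subsection{Extreme values of $b$}

On the two remaining sides of the strip, the leading term is explicit and independent of $m$.

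\begin{theo}\label{limb}
For fixed $\a\in(0,1)$ and $m>0$, one has
$$\g_*-1\;\sim\;\frac b\a\,\log\frac1b\quad\mbox{as $b\downarrow0$}\qquad\mbox{and}\qquad
1-\a\g_*\;\sim\;\frac{3\,(1-\a-2b)^2}{2\,(1-\a^2)}\quad\mbox{as $b\uparrow\frac{1-\a}2$.}$$
The same equivalents hold with $\gid$ in place of $\g_*$.
\end{theo}

\begin{proof}
We begin with $b\downarrow0$. Set $T=\a^{-1}\log(1/b)$ and fix $\delta\in(0,1)$. By (\ref{kb}), we have $k(u)\le1-(1-\a)b^{1-\delta}$ for $u\le(1-\delta)T$, and $k(u)\le e^{-(1-\delta)bT}$ otherwise. Hence $\g_*\ge\gid\ge e^{(1-\delta)bT}$ for small $b$. It remains to show that $\cE$ is not CM for $\g=e^{(1+4\delta)bT}$ and small $b$.

For this value of $\g$, write
$$e^{-u/T}\,\frac{1-\g k(u)}{u(1-e^{-au})}\;=\;\nu(u)+\omega(u),\qquad \omega(u)\;=\;e^{-u/T}\,\frac{1-\g e^{-bu}}{u(1-e^{-au})}\,{\bf 1}_{\{u>1\}}.$$
Since $|1-\g e^{-bu}|\le\g b(5T+u)$, we have $\|\omega\|_1=O(bT\log T)$. By (\ref{kb}) and $\g\to1$, we have $0\le\nu(u)\le Cu^{-2}$ on $(0,1]$ and $0\le\nu(u)\le Ce^{-\a u}$ on $(1,\infty)$, uniformly for small $b$. Let $P$ be the ID law given by
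$$\int_\rl e^{-\ii\theta y}P(dy)\;=\;\exp\int_0^\infty(e^{-\ii\theta u}-1+\ii\theta u{\bf 1}_{\{u\le1\}})\,\nu(u)\,du.$$
Its exponential moments of order $\pm\a/(1+\delta)$ are bounded as $b\to0$, so that
\begin{equation}\label{Ptail}
P(|y|\ge r)\;\le\;Ce^{-\a r/(1+\delta)},\qquad r>0.
\end{equation}
By (\ref{Nsec}), the finite signed measure $S=P+\sum_{n\ge1}P*\omega^{*n}/n!$ is a positive multiple of a translate of $e^{-y/T}f(y)\,dy$.

We evaluate $S$ on $I=[(1+\delta)T,(1+2\delta)T]$. By (\ref{Ptail}), $P(I)=O(b)=o(bT)$. The terms with $n\ge2$ contribute $O(\|\omega\|_1^2)=o(bT)$. The term $n=1$ equals $\int P(dy)\int_{I-y}\omega(u)\,du$, and by (\ref{Ptail}) the region $|y|>\delta T$ contributes $o(bT)$ to it. For $|y|\le\delta T$, the interval $I-y$ lies in $[T,(1+3\delta)T]$. There $1-\g e^{-bu}\le-\delta bT$, and hence $\omega\le-\delta b/(4e^4)$. Altogether,
$$S(I)\;\le\;-\Big(\frac{\delta^2}{4e^4}+o(1)\Big)\,bT\;<\;0.$$
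So $p$ takes negative values. Letting $\delta\to0$ proves the first equivalent.

Now let $\eta=(1-\a)/2-b\downarrow0$ and set $q=(1-\a^2)/24$. By (\ref{ksinh}), the concave function $\log(k(u)/\a)$ equals $\eta u-qu^2+O(u^4)$ near zero, with a remainder independent of $\eta$. Therefore $1-\a\gid\sim\eta^2/(4q)$, which is the announced expression. Let $\tau$ be a limit point of $(1-\a\g_*)/\eta^2$. We know that $0\le\tau\le1/(4q)$, and we must show that $\tau\ge1/(4q)$.

Take $\g=\g_*$ and $L(\zeta)=\log N((1+\zeta)/\eta)$. By Taylor's formula, $\eta^{-2}(1-\g k(\eta v))$ is bounded in modulus by $C(1+v^2)$, and it tends to $\tau-v+qv^2$ along a subsequence. By (\ref{Nsec}), uniformly in $\theta\in\rl$,
$$\frac a\eta\,L''(\ii\theta)=\int_0^\infty e^{-(1+\ii\theta)v}\,\frac{1-\g k(\eta v)}{\eta^2}\,\frac{a\eta v}{1-e^{-a\eta v}}\,dv\;\longrightarrow\;\int_0^\infty e^{-(1+\ii\theta)v}(\tau-v+qv^2)\,dv.$$
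Since $f\ge0$, the function $\exp(L(\ii\theta)-L(0)-\ii\theta L'(0))$ is a characteristic function. Its power of order $\lfloor a/\eta\rfloor$ converges to a smooth function, whose second logarithmic derivative in $\theta$ is minus the last integral. As $\lfloor a/\eta\rfloor\to\infty$, the limit is the characteristic function of an ID law with finite variance. Kolmogorov's criterion gives $\tau-v+qv^2\ge0$ for all $v>0$, that is, $\tau\ge1/(4q)$.
\end{proof}

\begin{rem}
Theorems \ref{bounds} and \ref{limm} suggest that $m\mapsto\g_*(\a,m,b)$ is decreasing. We have only proved that it decreases when $m$ is doubled.
\end{rem}

\section{Complements on the Mittag-Leffler function of Le Roy type}

We now take $m=1$, so that $a=\a$ and $b=\beta-\a$. By Theorem \ref{main},
$$F^{(\g)}_{\a,\beta}(-x)\ \mbox{is CM}\quad\Longleftrightarrow\quad \a\g\le1\ \mbox{ and }\ \beta\ge\beta_*(\a,\g),$$
where $\beta_*=\a$ for $\g\le1$, while for $1<\g\le1/\a$ the number $\beta_*\in(\a,(1+\a)/2]$ is determined by $\g_*(\a,1,\beta_*-\a)=\g$. For an integer $\g\ge2$, consider the polynomial
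$$P_{\g,d}(x)\;=\;e^x\Big(d-x\frac{\partial}{\partial x}\Big)^{\g}e^{-x}$$
and set $d_\g=\inf\{d>0:\ P_{\g,d}\ge0\mbox{ on }(0,\infty)\}$.

\begin{prop}\label{ML}
For every integer $\g\ge2$ and every $\a\in(0,1/\g)$, one has
$$\a\,d_\g\;\le\;\beta_*(\a,\g)-\a\;\le\;\frac{\a\,d_\g}{1-\a\g}.$$
\end{prop}

\begin{proof}
Let $\mathcal M$ be the class of functions $w\mapsto\int_0^\infty x^{w}\,G(dx)$ which are finite for $w>0$, with $G$ a positive measure on $(0,\infty)$. It is stable under products and under dilations of $w$. Since $\int_0^\infty x^{w-1}e^{-x}P_{\g,d}(x)\,dx=\Ga(w)(w+d)^\g$, this last function lies in $\mathcal M$ if and only if $P_{\g,d}\ge0$ on $(0,\infty)$.

For $m=1$, the functions $W(z)$ and $\Ga(\beta+\a z)$ have the same second logarithmic derivative. By Lemma \ref{mellin} (c), for $b>0$ the function $F^{(\g)}_{\a,\beta}(-x)$ is therefore CM if and only if $\Ga(w)/\Ga(b+\a w)^\g$ lies in $\mathcal M$. If it does, multiplying by $\Ga(1+b+\a w)^\g$ shows that $\Ga(w)(w+b/\a)^\g$ lies in $\mathcal M$ as well. Hence $b\ge\a d_\g$.

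Conversely, let $d>0$ be such that $P_{\g,d}\ge0$. Set $\lambda=1-\a\g$ and $b=\a d/\lambda$. Then
$$\frac{\Ga(w)}{\Ga(b+\a w)^\g}\;=\;\a^\g\lambda^{1-\g}\;\Ga(\lambda w)(\lambda w+d)^\g\;\times\;\frac{\Ga(1+w)}{\Ga(1+\lambda w)\,\Ga(1+b+\a w)^\g}.$$
The first factor lies in $\mathcal M$. By Malmsten's formula, the second one has the form (\ref{ID}), up to a factor $Ce^{\kappa w}$, with
$$j(t)\;=\;1-\frac{e^t-1}{e^{t/\lambda}-1}-\g e^{-bt/\a}\,\frac{e^t-1}{e^{t/\a}-1}\;\ge\;1-\lambda-\g\a\;=\;0.$$
The inequality comes from the convexity of the exponential. So the second factor lies in $\mathcal M$ too, and the upper bound follows.
\end{proof}

\begin{rem}
(a) We have $P_{2,d}(x)=(x+d)^2-x$, so that $d_2=1/4$ and $\beta_*(\a,2)\sim5\a/4$ as $\a\to0$. With $y=x+d-1$ we have $P_{3,d}(x)=y^3+(3d-2)y+2d-1$, and $d_3$ is the root in $(1/2,2/3)$ of $4(2-3d)^3=27(2d-1)^2$.

\medskip

(b) For $\a=1/16$ and $\g=2$, the proposition allows $b=1/56$. Hence the function
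$$x\;\mapsto\;\sum_{n\ge0}\frac{(-x)^n}{\Ga\left(\frac9{112}+\frac n{16}\right)^2}$$
is CM. At the point where $e^{-\a u}=1/4$, we have $2k(u)>3\cdot2^{-11/7}>1$, because $3^7>2^{11}$. By Remark \ref{rid} (b), this is a counterexample to the conjecture of \cite{S}.
\end{rem}

\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We first describe the kernel $k$. With $\eta=(1-\a)/2-b$, one has
\begin{equation}\label{ksinh}
k(u)\;=\;e^{\eta u}\,\frac{\sinh(\a u/2)}{\sinh(u/2)},\qquad k(0)=\a,\qquad k'(0)=\a\eta.
\end{equation}
For $\a\ge1$, Bernoulli's inequality gives $k(u)\le\a e^{-bu}$. For $\a<1$, the inequality $\sinh(\a v)<\a\sinh v$ for $v>0$ shows that $(\log k)''<0$. Moreover, in this case
\begin{equation}\label{kb}
(1-\a)e^{-\a u}\;\le\;1-e^{bu}k(u)\;=\;e^{-\a u}\,\frac{1-e^{-(1-\a)u}}{1-e^{-u}}\;\le\;e^{-\a u}.
\end{equation}
For $b\ge0$, it follows that $\sup k=\a$ if $\eta\le0$, and that $\sup k=1$ if $\a<1$ and $b=0$. In the strip (\ref{strip}), the supremum is attained at a single point $u_0>0$, and $\a<k(u_0)<1$.

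Gauss's formula for the digamma function gives
\begin{equation}\label{gauss}
\frac{\Phi'(s)}{\Phi(s)}\;=\;\int_0^\infty e^{-su}k(u)\,du,\qquad\Re(s)>-b.
\end{equation}
Since $e_0=e_1=0$ and $e_z(t)-e_{z-1}(t)=(e^t-1)(e^{-t}-e^{-zt})$, we deduce
\begin{equation}\label{rec}
W(0)=W(1)=1,\qquad W(z)\;=\;\frac{\Phi(az)}{\Phi(a)}\,W(z-1)\quad\mbox{for $\Re(z)>-b/a$.}
\end{equation}
As $\Phi(-b)=0$, this implies
\begin{equation}\label{blow}
W(z)\to\infty\qquad\mbox{as $z\downarrow-1-b/a$.}
\end{equation}
For $c>-1-b/a$, the substitution $t=v/|y|$ and dominated convergence yield
\begin{equation}\label{vert}
\log\frac{W(c)}{|W(c+\ii y)|}\;=\;\int_0^\infty e^{-ct}(1-\cos yt)\,k(t/a)\,\mu(dt)\;\sim\;\frac{\pi\a|y|}2\qquad\mbox{as $|y|\to\infty$,}
\end{equation}
locally uniformly in $(b,c)$. Note that this integral is non-increasing in $c$. Euler's product for $\Ga$ gives, for $c>-1$,
\begin{equation}\label{D1}
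D_1(c,y)\;=\;\log\frac{\Ga(1+c)}{|\Ga(1+c+\ii y)|}\;=\;\frac12\sum_{n\ge1}\log\Big(1+\frac{y^2}{(c+n)^2}\Big).
\end{equation}
In terms of $N(s)=M(s/a-1)$ and $g(s)=\Phi(s)^\g/s$, formulas (\ref{rec}) and (\ref{LK}) become, for $b\ge0$ and $\Re(s)>0$,
\begin{equation}\label{Nrec}
N(s)\;=\;a\,\Phi(a)^{-\g}\,g(s)\,N(s+a)
\end{equation}
and
\begin{equation}\label{Nsec}
(\log N)''(s)\;=\;\int_0^\infty e^{-su}\,\frac{u\,(1-\g k(u))}{1-e^{-au}}\,du.
\end{equation}

We end with the classical results used above.

\smallskip

{\em The L\'evy-Khintchine formula} \cite[Theorems 8.1, 24.7 and 25.17]{Sato}. If $j\ge0$ is bounded and measurable, there is a positive random variable $R$ with ID logarithm such that
\begin{equation}\label{ID}
\esp[R^z]\;=\;\exp\int_0^\infty e_z(t)\,j(t)\,\mu(dt),\qquad\Re(z)>-1.
\end{equation}
Unless $j=0$ a.e., the variable $\log R$ is unbounded below.

\smallskip

{\em Kolmogorov's criterion}, which is the finite variance form of the same formula. A law with finite variance and non-vanishing characteristic function $\psi$ is ID if and only if $-(\log\psi)''$ is the Fourier transform of a finite positive measure.

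\smallskip

{\em Ramanujan's master theorem}, in Hardy's form \cite[Chapter XI]{H}. Let $0<\delta<1$, and let $\varphi$ be holomorphic on $\{\Re(z)\ge-\delta\}$, with $|\varphi(c+\ii y)|\le Ce^{Bc+A|y|}$ there for some $A<\pi$. Then $\sum\varphi(n)(-x)^n$ extends analytically along $(0,\infty)$ to a function $\Psi$, and
\begin{equation}\label{RMT}
\int_0^\infty\Psi(x)\,x^{w-1}\,dx\;=\;\Ga(w)\Ga(1-w)\,\varphi(-w),\qquad0<w<\delta.
\end{equation}

{\em Landau's theorem} \cite[Chapter II, Theorem 5b]{W}. A finite abscissa of convergence of the Laplace transform of a positive measure is a singular point of that transform.

\smallskip

{\em The theorem of Berg and Dur\'an} \cite{BD}. If $(a_n)_{n\ge0}$ is a Hausdorff moment sequence with no zero term, then the sequence defined by $s_0=1$ and $s_n=1/(a_1\cdots a_n)$ is a Stieltjes moment sequence.

\end{document}
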